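\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\sla}[1]{{#1}\!\!\!/}
\title{The complete two loop radion correction to the $K_L$ - $K_S$ mass difference in the Randall-Sundrum scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two loop radion correction to neutral meson mixing has so far been estimated only from its leading divergence. We calculate the whole renormalised correction, for arbitrary masses of the radion, the Higgs, the $W$ and both internal quarks, and for arbitrary curvature-Higgs coupling $\xi$. The result is a single integral of elementary functions. Its logarithmic and constant terms at large cut-off are given in closed form for the top-top and charm-top boxes. At $\xi=0$ the double logarithm is twelve times smaller than the earlier estimate, and for a light radion its argument contains the weak scale instead of the radion mass. At $\xi=1/6$ the cut-off drops out. The earlier bound on a light radion from the $K_L$ - $K_S$ mass difference does not survive.
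\end{abstract}

\section*{Introduction}

Extra dimensions offer a way to bring the scale of quantum gravity close to the weak scale. In the proposal of Arkani-Hamed, Dimopoulos and Dvali \cite{add} this is achieved by a large compact volume. Randall and Sundrum \cite{rs} obtained the same hierarchy from the warping of a slice of $AdS_5$, with the Standard Model (SM) fields confined to one of its two boundary branes. Once the distance between the branes is stabilised, for example by the bulk scalar of Goldberger and Wise \cite{gw}, its fluctuation is a massive scalar, the radion $\phi$. The SM fields then see the metric
\begin{equation}
g^{ind}_{\mu\nu}=\Omega^2\eta_{\mu\nu},\qquad \Omega=1+\phi/f ,
\end{equation}
where $f$ is of order TeV. The brane action may also contain a term $\xi RH^\dagger H$, which mixes the radion with the Higgs boson \cite{grw}.

Radion loops have been studied in the electroweak oblique parameters \cite{cgk,gtw}. When the fermions live in the bulk, the radion changes flavour at tree level \cite{atz}. When they live on the brane, as we assume, its leading short distance effect on meson mixing comes at two loops. Gupta and Mahajan \cite{gm} extracted the double pole of these diagrams at $\xi=0$, replaced it by $\ln^2(\Lambda^2/m_\phi^2)$, with $\Lambda$ the cut-off, and derived a bound from $\Delta m_K$. We know of no later calculation of this correction.

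The closest related work concerns the SM Higgs. Agrawal, Fortin and Ng \cite{afn} found a term $m_t^4\ln^2m_h$ in the mixing amplitude. The full two loop electroweak correction to the top-top box was obtained by Gambino, Kwiatkowski and Pott \cite{gkp}, and again by Brod, Kvedarait\.e and Polonsky \cite{bkp}. Both calculations take the other quarks to be massless. The electroweak correction to the charm-top box is known to next-to-leading logarithmic order \cite{bkpy}, an order at which the two loop matching is not needed.

In this paper we obtain the complete radion correction to the box function. The main results are equations (\ref{master}), (\ref{G}) and (\ref{asym}). They hold for two independent quark masses, so they cover all the flavour structures in $\Delta m_K$ and $\epsilon_K$, as well as $B_d$ and $B_s$ mixing. For equal quark masses, the function $G$ defined below describes a scalar mass dependence that is also contained in \cite{gkp,bkp}. The unequal mass case and the complete radion correction are, to our knowledge, new.

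\section*{Radion Coupling to the SM fields}

We rescale the fermions by $\Omega^{-3/2}$, as in \cite{gm}, and the Higgs doublet by $\Omega^{-1}$. The radion then leaves the gauge and Yukawa interactions, and the Lagrangian becomes
\begin{equation}
{\cal L}={\cal L}_{SM}\big|_{V=0}+\tfrac12(\partial\phi)^2-\tfrac12m_{\phi0}^2\phi^2
+\omega\frac{\Box\Omega}{\Omega}H^\dagger H-\lambda_H\Big(H^\dagger H-\tfrac12\Omega^2v^2\Big)^2 ,
\end{equation}
with $\omega=1-6\xi$ and $v=246$ GeV. The couplings induced by the trace anomaly carry a further loop factor and are of higher order here. The radion expectation value of \cite{gm} is $\langle\phi\rangle=f/2$.

In the unitary gauge, $H=(0,v+\eta)^T/\sqrt2$, every fermion and vector boson mass is multiplied by $1+\eta/v$. Thus $\eta$ is the only scalar that couples to the lines of the box. With $\gamma=v/f$, the quadratic Lagrangian is
\begin{equation}
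\tfrac12(\partial\eta)^2-\omega\gamma\,\partial\eta\!\cdot\!\partial\phi+\tfrac12(1+\omega\gamma^2)(\partial\phi)^2
-\lambda_Hv^2(\eta-\gamma\phi)^2-\tfrac12m_{\phi0}^2\phi^2 .
\end{equation}
Inverting it gives the Euclidean propagator
\begin{equation}
\langle\eta\eta\rangle=\frac{\kappa_h^2}{k^2+m_h^2}+\frac{\kappa_\phi^2}{k^2+m_\phi^2},\qquad
\delta\equiv\kappa_h^2+\kappa_\phi^2-1=\frac{\omega^2\gamma^2}{1+6\xi\omega\gamma^2}.
\end{equation}
The sum of the residues is the $\eta\eta$ element of the inverse kinetic matrix. This is the sum rule of Dominici, Grzadkowski, Gunion and Toharia \cite{dggt}. For $\xi=0$ one has $\kappa_h=1$ and $\kappa_\phi=\gamma$. In general, to lowest order in $\gamma$ and away from $m_\phi=m_h$,
\begin{equation}
\kappa_\phi^2=\gamma^2\left(\frac{m_h^2-\omega m_\phi^2}{m_h^2-m_\phi^2}\right)^2 .
\label{kappa}
\end{equation}

The excess $\delta$ is what makes the radion correction divergent. We define the cut-off by adding the Pauli-Villars term $-\delta/(k^2+\Lambda^2)$ to the propagator. This respects gauge invariance, since $v+\eta=\sqrt{2H^\dagger H}$. A similar treatment of modified Higgs couplings is familiar from the oblique parameters \cite{bbrv}.

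From now on momenta are Euclidean and in units of $M_W$. Let
\begin{equation}
z_h=\frac{m_h^2}{M_W^2},\quad z_\phi=\frac{m_\phi^2}{M_W^2},\quad z_\Lambda=\frac{\Lambda^2}{M_W^2},\qquad
D_z(k)=\frac1{k^2}-\frac1{k^2+z}.
\end{equation}
The regulated propagator exceeds that of the SM, at the same Higgs mass, by
\begin{equation}
\delta\,D_{z_\Lambda}-(\kappa_h^2-1)D_{z_h}-\kappa_\phi^2D_{z_\phi}.
\label{dprop}
\end{equation}
It is therefore enough to calculate the box with one scalar line $D_z$.

\section*{Corrections to $\Delta m_K$}

The effective Hamiltonian is
\begin{equation}
{\cal H}=\frac{G_F^2M_W^2}{4\pi^2}\sum_{i,j=c,t}\lambda_i\lambda_j\,S(x_i,x_j)\,(\bar d_L\gamma^\alpha s_L)(\bar d_L\gamma_\alpha s_L)+h.c.,
\end{equation}
where $\lambda_i=V_{id}^*V_{is}$ and $x_i=m_i^2/M_W^2$. At one loop $S$ is the Inami-Lim function \cite{il}, which we write as
\begin{equation}
S_0(x,y)=xy\int_0^\infty\frac{n(s)\,ds}{(s+1)^2(s+x)(s+y)},\qquad n(s)=1+2s+\frac{s^2}4 .
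\label{S0}
\end{equation}
By the radion correction $\delta S$ we mean the difference from the SM at the same $G_F$, the same pole masses and the same CKM matrix. As usual, the external masses and momenta and the up quark mass are set to zero. We take $m_\phi$ to be well above the meson mass.

The scalar cannot attach to a massless external leg. Its exchange between two flavour changing vertices needs an external mass or momentum at each vertex, and so does not contribute in this limit. Scalar self-couplings enter only through tadpoles. What remains is the box with both ends of the scalar line on its internal lines. In the labelling of \cite{gm}, the scalar joins the two $W$ lines in (a), the two quark lines in (b), and a quark line and a $W$ line in (c). It forms a quark self-energy in (d) and a $W$ self-energy in (f). The seagull diagrams (e) and (g) and the tadpoles only shift masses, and are cancelled by the on-shell counterterms.

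Each diagram is linear in the scalar propagator. Equation (\ref{dprop}) then gives
\begin{equation}
\boxed{\ \delta S(x,y)=\frac{M_W^2\,xy}{16\pi^2v^2}\Big[\delta\,G(z_\Lambda)-(\kappa_h^2-1)\,G(z_h)-\kappa_\phi^2\,G(z_\phi)\Big]\ }
\label{master}
\end{equation}
where $G(z)=G(x,y;z)$ is the renormalised sum of the diagrams with the scalar line $D_z$.

We now calculate $G$. Let $p$ and $q$ be the two momenta in the box, so that the scalar carries $k=p-q$. Put $s=p^2$, $t=q^2$, $u=p\cdot q$ and $\int_p=\int d^4p/\pi^2$. The quark propagator is $1/(i\sla{p}+m)$, and a scalar vertex on it gives $-m$. Only the part odd in $\gamma$ matrices survives between the two $W$ vertices. After the GIM subtraction, and with a factor $ix$ removed, a quark line with no scalar vertex or with one is $\sla{Q}_0$ or $\sla{Q}_1$, where
\begin{equation}
Q_0(p)=\frac{p}{s(s+x)},\qquad Q_1=\frac{p+q}{(s+x)(t+x)} .
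\end{equation}
The corresponding $W$ lines are the matrices
\begin{equation}
\Delta(p)=\frac{{\bf 1}+pp}{s+1},\qquad -2\Delta(p)\Delta(q)=-2\,\frac{{\bf 1}+pp+qq+u\,pq}{(s+1)(t+1)} .
\end{equation}
With the Dirac algebra given in the Appendix, the first three classes of diagrams, including their reflections, are
\begin{align}
G_a&=4\int_p\int_q\frac{D_z\,N_a}{st(s+1)^2(t+1)^2(s+x)(t+y)},\nonumber\\
G_b&=\int_p\int_q\frac{D_z\,N_b}{(s+1)(t+1)(s+x)(t+x)(s+y)(t+y)},\label{abc}\\
G_c&=-4\int_p\int_q\frac{D_z\,N_c}{s(s+1)^2(t+1)(s+x)(s+y)}\Big[\frac1{t+x}+\frac1{t+y}\Big],\nonumber
\end{align}
with numerators
\begin{align}
N_a&=u\big[1+2(s+t+st)+\tfrac14(s+t)^2+\tfrac12st(s+t)+\tfrac14st\,u^2\big],\nonumber\\
N_b&=(s+t+2u)(1+\tfrac14st)+(s+u)^2+(t+u)^2,\label{N}\\
N_c&=(s+u)\big[n(s)+\tfrac14st\big]+u(t+u)(1+\tfrac12s)^2 .\nonumber
\end{align}
Since $D_z$ falls as $1/k^4$, these integrals converge absolutely. The only divergence in (d) and (f) is a constant, which the $W$ mass counterterm removes. The algebra can thus be done in four dimensions.

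All the integrals over $q$ reduce to the elementary functions
\begin{equation}
B_r(s,w)=\int_0^1d\alpha\,\alpha^r\ln\left[1+\frac{\alpha z}{(1-\alpha)(w+\alpha s)}\right],\qquad r=0,1,2,3 .
\label{B}
\end{equation}
The quark self-energy insertion is $x[-i\sla{p}B_1(s,x)+mB_0(s,x)]$. The counterterm subtracts its value at $i\sla{p}=-m$, $s=-x$. Placed between two propagators, the difference changes $Q_0$ by the relative amount $s\Sigma_x$, where
\begin{equation}
\Sigma_x=\frac{(s-x)B_1(s,x)-2xB_0(s,x)+2x\,[B_0(-x,x)+B_1(-x,x)]}{s+x}.
\end{equation}

The $W$ self-energy insertion is $4\int_qD_z\Delta(q)$. Up to a common constant, its transverse and longitudinal parts are
\begin{equation}
\Pi_T=3B_0(s,1)-sB_2(s,1),\qquad \Pi_L=3B_0(s,1)+3sB_2(s,1).
\label{Pi}
\end{equation}
The mass counterterm subtracts $\Pi_T(-1)$ from both. The scalar affects muon decay only through the $W$ propagator at zero momentum. Holding $G_F$ fixed therefore amounts to rescaling this propagator so that its value there is unchanged. The net change of $\Delta$ is $P_T\tilde\Pi_T/(s+1)^2+P_L\tilde\Pi_L$, where $P_{T,L}$ are the usual projectors and
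\begin{equation}
\tilde\Pi_L=\Pi_L(s)-\Pi_L(0),\qquad
\tilde\Pi_T=\Pi_T(s)-\Pi_T(0)-s\,[\Pi_T(0)-\Pi_T(-1)].
\end{equation}

Collecting the five classes in the order (a), (b), (c), (d), (f), we obtain
\begin{equation}
\boxed{\ G(x,y;z)=\int_0^\infty\frac{I(s)\,ds}{(s+1)^2(s+x)(s+y)}\ }
\label{G}
\end{equation}
with
\begin{align}
I={}&-4(s+y)V_a[0,1,1,y]+s(s+1)V_b[1,x,y]+4\big(V_c[1,x]+V_c[1,y]\big)\nonumber\\
&+s\,n(s)(\Sigma_x+\Sigma_y)+\frac{3s\,\tilde\Pi_T}{2(s+1)}+\tfrac12(s+1)(s+4)\tilde\Pi_L .
\label{I}
\end{align}
The square brackets denote divided differences in $w$. For instance $V[1,x]=(V(x)-V(1))/(x-1)$, and repeated arguments give derivatives. With $B_r=B_r(s,w)$ and $n=n(s)$,
\begin{align}
V_a(w)={}&s\big[n-\tfrac12w(s+1)(s+4)+\tfrac18w^2(s^2+4s+2)\big]B_1-\tfrac18ws^4B_3,\nonumber\\
V_b(w)={}&\big[(s-w)(1-\tfrac14ws)+s^2+w^2-\tfrac12ws\big]B_0\nonumber\\
&+2s(1+s-w-\tfrac14ws)B_1+\tfrac32s^2B_2,\label{V}\\
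V_c(w)={}&s\,n(1-\tfrac14w)B_0+s\big[n-\tfrac14w(s+1)(s+4)\big]B_1+\tfrac3{16}s^2(s+2)^2B_2 .\nonumber
\end{align}
No expansion in any ratio of the internal masses has been made.

As $z\to0$ the propagator $D_z$ decreases to zero, and so does $|G|$ in the limit. The slowest terms are the on-shell subtractions, $B_r(-w,w)\simeq\pi\sqrt{z/w}$. In the opposite limit we show in the Appendix that, with $L=\ln z$ and up to terms that vanish as $z\to\infty$,
\begin{equation}
\boxed{\ G=-\tfrac18L^2+b(x,y)\,L+C(x,y)\ }
\label{asym}
\end{equation}
where
\begin{equation}
b(x,y)=\frac16-\frac{xg(x)-yg(y)}{x-y},\qquad
g(x)=-\frac{x^2-8x+4}{4(x-1)^2}\ln x-\frac3{4(x-1)} .
\label{b}
\end{equation}
The constant for general masses is given by equation (\ref{Cgen}). Write $d=x-1$, $l=\ln x$ and $Z=\Li(1-x)$. For the top-top box,
\begin{align}
C(x,x)={}&\frac{805x^4-3374x^3-2363x^2+3744x-1152}{288x^2d^2}\nonumber\\
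&-\frac{5x^5-99x^4+36x^3+262x^2-192x+48}{12x^2d^3}\,l\nonumber\\
&-\frac{29x^4-76x^3+66x^2-160x+36}{8d^4}\,l^2
-\frac{7x^4+3x^3-10x^2+10x-4}{x^3d}\,Z\nonumber\\
&-\frac{\pi^2}6\Big(\frac{33}4-\frac4x+\frac6{x^2}-\frac4{x^3}\Big).
\label{Ctt}
\end{align}
For the charm-top box the factor $x_c$ is already explicit in (\ref{master}). The limit $y\to0$ of $G$ is finite, and
\begin{align}
C(x,0)={}&-\frac x8-\frac{1109}{288}+\frac{43}{16d}-\frac{11}{2x}+\frac2{x^2}\nonumber\\
&-\frac{6x^5+143x^4-460x^3+584x^2-432x+96}{48x^2d^2}\,l\nonumber\\
&+\frac{x^5+21x^4-75x^3+149x^2-232x+72}{16d^3}\,l^2\nonumber\\
&+\frac{x^5+24x^4-4x^3+56x^2-48x+16}{8x^3}\,Z\nonumber\\
&+\frac{\pi^2}6\Big(\frac{x^2}8+3x+\frac14-\frac7x+\frac6{x^2}-\frac2{x^3}\Big).
\label{Cct}
\end{align}
The charm-charm correction is of order $x_c^2$ up to logarithms. The one loop term of order $x_c$, which dominates the short distance part of $\Delta m_K$, is thus left uncorrected.

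For $\xi=0$, equation (\ref{master}) reduces to
\begin{equation}
\delta S=\frac{M_W^2\,xy}{16\pi^2f^2}\,\big[G(z_\Lambda)-G(z_\phi)\big].
\label{xi0}
\end{equation}
If $m_\phi\ll M_W$, the bracket is (\ref{asym}) with $L=\ln(\Lambda^2/M_W^2)$, up to corrections of order $m_\phi/M_W$. The top-top and charm-top terms then contain no logarithm of the radion mass. If $m_\phi\gg m_t$, the bracket is
\begin{equation}
-\ln\frac{\Lambda^2}{m_\phi^2}\left[\frac18\ln\frac{\Lambda^2m_\phi^2}{M_W^4}-b(x,y)\right].
\end{equation}
For general $\xi$ the cut-off dependence is multiplied by $(1-6\xi)^2$, to lowest order in $\gamma$. At the conformal value $\xi=1/6$ it disappears, and (\ref{kappa}) gives
\begin{equation}
\delta S=\frac{M_W^2\,xy}{16\pi^2f^2}\,\frac{m_h^4}{(m_h^2-m_\phi^2)^2}\,\big[G(z_h)-G(z_\phi)\big].
\end{equation}

The result of \cite{gm} corresponds to $-\frac32\ln^2(\Lambda^2/m_\phi^2)$ for the bracket in (\ref{xi0}). The difference in the coefficient can be traced. In our calculation the coefficient of $L^2$ is made up as
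\begin{equation}
\underbrace{\tfrac14}_{(b)}\ \underbrace{-\,\tfrac34}_{(c)}\ \underbrace{+\,\tfrac18}_{(d)}\ \underbrace{+\,\tfrac14}_{(f)}=-\tfrac18 .
\label{split}
\end{equation}
In $4-\epsilon$ dimensions, a nested integral that gives $L^2/2$ with a cut-off gives $2/\epsilon^2$. The sum $-\frac38L^2$ of (b), (c) and (d) therefore corresponds to $-3/(2\epsilon^2)$, which is exactly the pole that \cite{gm} found from those three diagrams. The longitudinal part of (f) was not included there, and it reduces the coefficient by a factor of three. Reading $1/\epsilon^2$ as $L^2$ instead of $L^2/4$ accounts for a further factor of four. The Appendix confirms the value $-\frac18$ independently, from the renormalisation group.

We finally turn to the size of the effect, for $\xi=0$ and a light radion. With $x_t=4.11$ and $M_W=80.37$ GeV, the closed forms give
\begin{equation}
G_{tt}=-\tfrac18L^2+0.532L+0.44,\qquad G_{ct}=-\tfrac18L^2-0.030L-2.72 .
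\end{equation}
For $\Lambda=10$ TeV these are $-6.1$ and $-14.6$. As in \cite{gm}, we use vacuum saturation and leave out QCD factors, so that
\begin{equation}
\Delta m_K^{radion}=\frac{G_F^2M_W^2}{6\pi^2}f_K^2m_K\ {\rm Re}\sum_{i,j}\lambda_i\lambda_j\,\delta S(x_i,x_j).
\end{equation}
Taking $f_K=156$ MeV, $x_c=2.5\times10^{-4}$, $\lambda_c=-0.22$ and $\lambda_t=(-3.2+1.4i)\times10^{-4}$, the top-top and charm-top terms give
\begin{equation}
\Delta m_K^{radion}\simeq-8\times10^{-17}\ {\rm MeV}\ \left(\frac{1\ {\rm TeV}}f\right)^2 .
\end{equation}
The charm-charm term, evaluated with $m_\phi=0$, would add about a tenth to this. For $m_\phi=10$ GeV the formula of \cite{gm} gives a shift roughly forty times larger.

The criterion of \cite{gm}, that the shift should not exceed $9\times10^{-15}$ MeV, now requires only $f\gtrsim0.1$ TeV. This is below $v$, and far too low for a theory with a 10 TeV cut-off to be perturbative. Hence $\Delta m_K$ gives no useful bound on such a radion. The largest relative effect is in the top-top box, which controls $\Delta m_{B_d}$, $\Delta m_{B_s}$ and most of $\epsilon_K$:
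\begin{equation}
\frac{\delta S(x_t,x_t)}{S_0(x_t,x_t)}=-1.8\times10^{-3}\left(\frac{1\ {\rm TeV}}f\right)^2 .
\end{equation}
This is still well below the theoretical uncertainty of $\epsilon_K$, which is several percent \cite{bkpy}.

These results concern the radion and Higgs loops, with $\Lambda$ defined by the regulator above. Physics at the cut-off, including the Kaluza-Klein gravitons, can add dimension six operators that are calculated neither here nor in \cite{gm}. At the order considered, such operators do not alter the dependence on $m_\phi$.

\section*{Appendix}

\noindent{\bf Dirac algebra.} Consider a box with quark lines $\sla{A}$, $\sla{B}$ and $W$ lines $X$, $Y$. Its Dirac structure is
$X_{\mu\rho}Y_{\sigma\nu}\,\gamma_\mu\sla{A}\gamma_\nu P_L\otimes\gamma_\sigma\sla{B}\gamma_\rho P_L$, where in this one expression $P_L$ is the chiral projector. The coefficient of the left-handed current-current operator is
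\begin{equation}
T[A,X,B,Y]=\tfrac1{16}X_{\mu\rho}Y_{\sigma\nu}\,{\rm tr}\,(\gamma_\mu\sla{A}\gamma_\nu\gamma_\rho\sla{B}\gamma_\sigma).
\end{equation}
There is no $\gamma_5$ term, because only two independent vectors occur. Regard the vectors in the plane of $p$ and $q$ as complex numbers. For $X={\bf 1}+X'$ with $X'=\sum e\,e'$, put $\hat X=\sum e\,\bar e'$, and similarly for $Y$. The standard contraction identities give
\begin{equation}
T=A\cdot B+A\cdot X'\cdot B+B\cdot Y'\cdot A+\tfrac14{\rm Re}\big(\bar AB\,\hat X\,\overline{\hat Y}\big).
\end{equation}
For $A=B=p$ and $X'=Y'=pp$ this is $s\,n(s)$, which reproduces (\ref{S0}). The numerators (\ref{N}) follow from the assignments
\begin{center}
\begin{tabular}{c|cccc}
 &$A$&$B$&$X'$&$Y'$\\ \hline
(a)&$p$&$q$&$pp+qq+u\,pq$&$pp+qq+u\,qp$\\
(b)&$p+q$&$p+q$&$pp$&$qq$\\
(c)&$p+q$&$p$&$pp+qq+u\,qp$&$pp$
\end{tabular}
\end{center}
For diagram (f), which occurs twice, one needs $T[p,P_T,p,\Delta]=3s^2/[4(s+1)]$ and, for the longitudinal projector, $T[p,P_L,p,\Delta]=s(s+4)/[4(s+1)]$.

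\medskip\noindent{\bf The inner integration.} The polynomials
\[
U_0=1,\qquad U_1=2u,\qquad U_2=4u^2-st,\qquad U_3=8u^3-4stu
\]
are harmonic in $q$. Combine the denominators with a Feynman parameter $\alpha$ and shift $q$ by $\alpha p$. The angular average then replaces $U_r$ by its value $(r+1)\alpha^rs^r$ at $q=\alpha p$. Hence
\begin{equation}
\int_q\frac{D_z\,U_r}{t+w}=(r+1)s^rB_r(s,w).
\label{U}
\end{equation}
Equation (\ref{Pi}) follows on writing $u^2=(U_2+st)/4$ and dropping the constant $\int_qD_z$.

In (\ref{abc}), expand each numerator in the $U_r$. Every coefficient is a polynomial $P(t)$ of lower degree than the $t$-dependent denominator. We can therefore use
\begin{equation}
\frac{P(t)}{(t+w_0)\cdots(t+w_j)}=(-1)^j\left\{\frac{P(-w)}{t+w}\right\}[w_0,\dots,w_j]
\end{equation}
and then (\ref{U}). This gives (\ref{V}), and (\ref{I}) follows with $\int_p=\int s\,ds$.

\medskip\noindent{\bf The limit of large $z$.} Split the integral (\ref{G}) at a point $s_0$ with $1,x,y\ll s_0\ll z$. For $s<s_0$, equation (\ref{B}) becomes $B_r=(L+\hat B_r)/(r+1)$, with
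\begin{equation}
\hat B_r=\sum_{j=1}^{r+1}\frac1j-\ln w-\Big[1-\Big(-\frac ws\Big)^{r+1}\Big]\ln\Big(1+\frac sw\Big)+\sum_{j=1}^r\frac{(-w/s)^j}{r+1-j}.
\label{Bhat}
\end{equation}
Then $I=L\,I_1+\hat I$, where $\hat I$ is (\ref{I}) with $B_r$ replaced by $\hat B_r/(r+1)$. The contributions to $I_1/s$ from (a), (b), (c), (d) and (f) are
\begin{equation}
0,\quad \tfrac14(s+1)(s+4),\quad -\tfrac32(s^2+6s+4),\quad n(s),\quad \tfrac14(s+1)(s+4).
\label{I1}
\end{equation}
Their sum is $-n(s)-\frac14(s+1)(s+4)$. By partial fractions, the term $L\,I_1$ contributes
\begin{equation}
-L\left[\frac{xg(x)-yg(y)}{x-y}+\rho+\tfrac12\ln s_0\right],\qquad
\rho=\big\{(w-\tfrac14w^2)\ln w\big\}[1,x,y].
\label{soft}
\end{equation}

For $s>s_0$, put $\sigma=s/z$ and $\beta_r(\sigma)=B_r(s,0)$, and expand in $w/s$. From (\ref{B}) we have $\partial_wB_r=\partial_sB_{r-1}$ for $r\ge1$, and
\begin{equation}
B_0=\beta_0+\frac ws\left[\frac{\ln(w/z)-1}{1+\sigma}-\ln\sigma+\frac{\sigma-1}{\sigma+1}\ln(1+\sigma)\right]+\cdots .
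\end{equation}
With respect to the measure $d\sigma/\sigma$, the leading integrands are
\begin{align*}
(a):\ &-\tfrac12\sigma\beta_0'+\tfrac14\sigma^2\beta_1'',\\
(b):\ &\tfrac14\beta_0-\tfrac12\sigma\beta_0'+\frac{\rho+\frac14(1+L)}{1+\sigma}+\tfrac14\ln\sigma-\frac{\sigma-1}{4(\sigma+1)}\ln(1+\sigma),\\
(c):\ &-\tfrac12\beta_0-2\beta_1+\tfrac32\sigma\beta_1',\qquad (d):\ \tfrac12\beta_1,\qquad (f):\ \tfrac32\beta_2 .
\end{align*}
Let $K=L-\ln s_0$. At the lower limit $\beta_0=K+1$ and $\beta_1=K/2+3/4$. We also need
\begin{equation}
\int_{s_0/z}^\infty\frac{d\sigma}\sigma\,\beta_r=\int_0^1d\alpha\,\alpha^r\left\{\tfrac12[K-\ln(1-\alpha)]^2+\frac{\pi^2}6\right\}.
\end{equation}
The region $s>s_0$ therefore contributes
\begin{align}
(a):\ &\tfrac58K+\tfrac{13}{16},\nonumber\\
(b):\ &K\big(1+\rho+\tfrac14L\big)+\tfrac34+\tfrac1{12}\pi^2,\label{hard}\\
(c)+(d)+(f):\ &-\tfrac38K^2-\tfrac{35}{24}K-\tfrac{253}{144}-\tfrac18\pi^2 .\nonumber
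\end{align}
In the sum of (\ref{soft}) and (\ref{hard}), the terms $\rho L$ and $L\ln s_0$ cancel. What remains gives (\ref{asym}) and (\ref{b}), with
\begin{equation}
C(x,y)=-\frac7{36}-\frac{\pi^2}{24}+{\rm FP}\int_0^{s_0}\frac{\hat I(s)\,ds}{(s+1)^2(s+x)(s+y)} .
\label{Cgen}
\end{equation}
Here FP denotes the limit $s_0\to\infty$ with powers of $\ln s_0$ dropped. Keeping the diagrams separate gives (\ref{split}).

\medskip\noindent{\bf The constants.} By (\ref{Bhat}), the integrand of (\ref{Cgen}) consists of rational functions multiplied by at most one $s$-dependent logarithm. After partial fractions, the only non-elementary integral is
\begin{equation}
{\rm FP}\int_0^{s_0}\frac{\ln(1+s/w)}{s+w'}\,ds=\Li\Big(1-\frac{w'}w\Big)+\tfrac12\ln^2w ,
\end{equation}
together with its limit ${\rm FP}\int_0^{s_0}ds\,\ln s/(s+w')=-\pi^2/6-\frac12\ln^2w'$. We list the finite part integral of each diagram through five coefficients $(r_0;r_1;r_2;r_3;r_4)$.

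For $y=x$ it equals $r_0/d^2+r_1l/d^3+r_2l^2/d^4+r_3Z/d^3+r_4\pi^2/6$, with
{\small
\begin{align*}
(a):\ &\tfrac{17x^2-22x+145}{32};\quad \tfrac{-5x^3+17x^2-18x-16}8;\quad \tfrac{-x^4+24x^3-36x^2}8;\\
&\tfrac{-x^3+23x^2-7x-39}4+\tfrac6x;\quad \tfrac6x-1,\\
(b):\ &\tfrac{-7x^2+64x-38}4;\quad \tfrac{-x^3-10x+4}2;\quad \tfrac{x^4+12x^3-18x^2-4x+4}4;\quad 8x^2-7x-1;\quad 0,\\
(c):\ &\tfrac{13x^2-70x+71}4+\tfrac2x;\quad \tfrac{5x^3+31x^2-14x-20}4+\tfrac2x;\quad \tfrac{-7x^4+17x^3-12x^2+46x-12}2;\\
&\tfrac{-11x^3+11x^2+35x+9}2+\tfrac4x-\tfrac2{x^2};\quad -6-\tfrac2x-\tfrac2{x^2},\\
(d):\ &\tfrac{15x^2-126x+69}8;\quad \tfrac{-x^3-3x^2-54x+4}8;\quad \tfrac{d(-x^3-21x^2+6x-2)}4;\\
&\tfrac{-3x^3-39x^2-9x+3}4;\quad -1,\\
(f):\ &\tfrac{-11x^2+70x-353}{12}+\tfrac{11}x-\tfrac4{x^2};\quad \tfrac{-5x^3-15x^2+174x-208}{12}+\tfrac{14}x-\tfrac4{x^2};\quad 0;\\
&\tfrac{-x^3+3x^2+5x-55}2+\tfrac{24}x-\tfrac{16}{x^2}+\tfrac4{x^3};\quad \tfrac4{x^3}-\tfrac4{x^2}.
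\end{align*}}
For $y=0$ it equals $r_0+r_1l/d^2+r_2l^2/d^3+r_3Z/d^2+r_4\pi^2/6$, with
{\small
\begin{align*}
(a):\ &-\tfrac x8-\tfrac9{32}-\tfrac{93}{16d};\quad \tfrac{-2x^3-11x^2+74x-16}{16};\quad \tfrac{d(x^4-24x^2)}{16};\\
&\tfrac{x^4-24x^2-4x+27}8-\tfrac3x;\quad \tfrac{x^2+2x-21}8+\tfrac3x,\\
(b):\ &\tfrac12;\quad d(5-x);\quad \tfrac{d(4-2x-7x^2)}4;\quad -4x^2+3x+\tfrac1x;\quad -5-\tfrac1x,\\
(c):\ &-\tfrac{15}4-\tfrac5{2d}-\tfrac2x;\quad -\tfrac{25x}2+11+\tfrac2x;\quad \tfrac{11x^4-23x^3+72x^2-140x+48}8;\\
&\tfrac{11x^3-6x^2+15x-52}4+\tfrac4x-\tfrac2{x^2};\quad \tfrac{11x+18}4+\tfrac2{x^2},\\
(d):\ &-\tfrac18-\tfrac3{4d};\quad \tfrac{-3x^2+45x-12}8;\quad \tfrac{23x^3-39x^2+24x-8}{16};\quad \tfrac{21x^2+6x-3}8;\quad \tfrac{29}8,\\
(f):\ &\tfrac{47}{4d}-\tfrac7{2x}+\tfrac2{x^2};\quad \tfrac{-11x^2+70x-188}{12}+\tfrac7x-\tfrac2{x^2};\quad 0;\\
&\tfrac{-x^2+8x-21}2+\tfrac{19}x-\tfrac8{x^2}+\tfrac2{x^3};\quad -\tfrac9x+\tfrac4{x^2}-\tfrac2{x^3}.
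\end{align*}}
Adding these to $-7/36-\pi^2/24$ gives (\ref{Ctt}) and (\ref{Cct}).

\medskip\noindent{\bf Checks.} The apparent poles at $x=1$ cancel in each diagram, and the inverse powers of $x$ cancel as $x\to0$. For $x\gg1$, equation (\ref{asym}) depends on $z$ and $x$ only through $\tilde L=\ln(z/x)$, as it must when $M_W$ drops out. For the top-top box it becomes
\[
-\tfrac18\tilde L^2+\tfrac5{12}\tilde L+\tfrac{805}{288}-\tfrac{5}{24}\pi^2 .
\]
At large $z$ the on-shell subtractions are $B_0(-x,x)+B_1(-x,x)=\frac32\tilde L+\frac94$ and $\Pi_T(-1)=\frac{10}3L+\frac{37}9$. They agree with the Higgs mass dependence of the mass counterterms in equations (24) and (28) of \cite{gkp}, apart from a term linear in $m_h^2$ that belongs to the constant dropped in (\ref{Pi}). We have not compared the full two loop expression with those of \cite{gkp,bkp}.

A separate check uses the SM effective theory. The excess residue $\delta$ acts as the operator $(H^\dagger H)\Box(H^\dagger H)$ with coefficient $C_{H\Box}=\delta/(2v^2)$. Put $Y=Y_u^\dagger Y_u$, and let a dot denote $16\pi^2\,d/d\ln\mu$. The relevant anomalous dimensions are \cite{jmt}
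\begin{equation}
\dot C_{Hq}^{(1)}=-\dot C_{Hq}^{(3)}=\tfrac12YC_{H\Box},\qquad
\big(\dot C_{qq}^{(1)}+\dot C_{qq}^{(3)}\big)_{dsds}=Y_{ds}\big(C_{Hq}^{(1)}-C_{Hq}^{(3)}\big)_{ds}.
\end{equation}
Running down from $\Lambda$ generates a four-quark coefficient $C_{H\Box}Y_{ds}^2L^2/[8(16\pi^2)^2]$ in the Lagrangian. Since $Y_{ds}=2\sum_i\lambda_im_i^2/v^2$, this is precisely the term $-\frac18L^2$ in (\ref{asym}).

The same running multiplies the $W$ coupling of the quark of mass ratio $x$ by $1+\varepsilon x$, where $\varepsilon=\delta M_W^2L/(64\pi^2v^2)$. After the GIM subtraction, each $Q_0$ is multiplied by $1-2\varepsilon s$. The one loop subdivergences of $I$ must therefore add up to $-s\,n(s)L$. They do: the sum in (\ref{I1}) becomes $-n(s)$ once we add the second subdivergence of (b), which is its mirror image under $p\leftrightarrow q$. This tests the relative weights of (b), (c), (d) and (f) for all $x$ and $y$.

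\end{document}
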